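\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\Decl\-areMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{On Sharp Concentration for Free Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60E15, 60G55, 81V74, 15A75}
\thanks{\emph{Key words}. concentration of measure, determinantal measures, fermionic Gaussian states}

\begin{abstract}
Pemantle and Peres suggested that $e^{-t^2/n}$ is the optimal tail bound for Lipschitz functions of $n$ negatively dependent bits.
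We prove this bound for every determinantal measure with a Hermitian kernel,
and more generally for the occupation numbers of every fermionic Gaussian state, which need not be negatively dependent.
We also find the largest possible Laplace transform: it is attained by independent pairs of modes.
\end{abstract}

\maketitle

\section{Introduction}

A $1$-Lipschitz function of $n$ independent bits exceeds its mean by $t$ with probability at most $e^{-2t^2/n}$ \cite{Mc}.
Pemantle and Peres \cite{PP} proved bounds of the same type for strongly Rayleigh measures,
a class of negatively dependent measures that contains the determinantal measures with Hermitian kernel.
Their bounds are $e^{-t^2/4n}$ when the number of points is fixed and $3e^{-t^2/48n}$ in general.
They observed that independent pairs of opposite bits have tails of order $e^{-t^2/n}$,
and suggested that this may be the worst example.

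Determinantal measures describe the occupation numbers of free fermions without pairing.
General free fermion states, called Gaussian or quasi-free states, give a larger class of Pfaffian measures.
These include the occupation numbers in BCS states, the outputs of matchgate circuits,
and the transverse spins of open Ising and XY chains at any temperature.
Negative dependence fails in this class.
We show that $e^{-t^2/n}$ is nevertheless a valid bound throughout the class,
and that pairs are exactly extremal for the Laplace transform.
No decay of correlations is assumed.

There are two lines of earlier work.
For negatively dependent measures, the results of \cite{PP} were extended in \cite{HS, AP}.
For projection kernels the optimal exponent can be extracted from the entropy inequality of Cryan, Guo and Mousa \cite{CGM},
which needs a homogeneous log-concave generating polynomial and so does not apply to states with pairing.
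On the quantum side, concentration has been derived from polynomial approximations of the projection onto a state \cite{KAAV, AM}.
By this method Herasymenko, Anshu, Terhal and Helsen \cite{HATH} obtain, for pure Gaussian states,
that two sets of outcomes at distance $L$ cannot both have probability above $e^{-L^2/1600n}$.
Our theorem replaces $1600$ by the optimal value $4$.
A central limit theorem for Gaussian states, also without decay of correlations, is proved in \cite{CCW}.

Notation is fixed in \S \ref{sec:Pre}.
In \S \ref{sec:Main} we state the theorem and reduce it to an inequality involving $k+1$ copies of the state.
In \S \ref{sec:Wedge} we prove an inequality for exterior products.
We combine it with the maximum principle to treat pure states in \S \ref{sec:Pure}, and we treat mixed states in \S \ref{sec:Mixed}.
Finally, in \S \ref{sec:Weighted} we prove a covering property and use it to handle unequal Lipschitz constants.

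\section{Preliminaries}\label{sec:Pre}

\subsection{Fermionic Fock space}
Let $V=\mathbb{C}^n$ have orthonormal basis $e_1,\dots,e_n$, and let $\cF=\Lambda V$.
Inner products are linear in the second variable.
The ordered products $e_S=\bigwedge_{i\in S}e_i$, $S\subset\{1,\dots,n\}$, form an orthonormal basis of $\cF$.
We identify subsets with points of $\{0,1\}^n$, and we write $\vac=e_\emptyset$ for the vacuum.
The operators $a_i^*=e_i\wedge\cdot\,$ and their adjoints satisfy the canonical anticommutation relations (CAR)
\[
\{a_i,a_j\}=0,\qquad \{a_i,a_j^*\}=\delta_{ij}.
\]
Put $N=\sum_i a_i^*a_i$ and $P=(-1)^N$.
A vector is \emph{even} if it is fixed by $P$.
Even vectors commute under the exterior product.

An operator is \emph{linear} if it lies in the span of the $a_i$ and the $a_i^*$.
It has \emph{degree at most $d$} if it is a linear combination of products of at most $d$ linear operators.
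Such an operator has matrix entry zero between $e_x$ and $e_y$ whenever the Hamming distance from $x$ to $y$ exceeds $d$.

\subsection{Gaussian states}
A \emph{frame} is a family of linear operators $b_1,\dots,b_n$ satisfying the CAR.
For each frame there is a unitary $W$, a Bogoliubov transformation, with $b_j=Wa_jW^*$.
Conjugation by $W$ preserves degrees.
Moreover $W^*PW=\pm P$, since both sides are involutions that anticommute with all linear operators.

A \emph{Gaussian state} on $n$ modes is a density matrix of the form
\be\label{eqn:Gaussian}
\rho=\prod_{j=1}^n\big(p_j\,b_jb_j^*+q_j\,b_j^*b_j\big),\qquad p_j,q_j\ge0,\quad p_j+q_j=1,
\ee
where $b_1,\dots,b_n$ is a frame.
These are the even states that obey Wick's rule; see \cite{Br}.
If all $p_j=1$, then $\rho$ is the projection onto the unit vector $\xi=W\vac$, which is annihilated by all the $b_j$.
We call such a $\xi$ a \emph{Gaussian vector}.

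The \emph{occupation measure} of $\rho$ is the probability measure
\[
\mu(x)=\langle e_x,\rho\,e_x\rangle,\qquad x\in\{0,1\}^n .
\]
For a Gaussian vector it is $\mu(x)=|\langle e_x,\xi\rangle|^2$.
We write $X$ for a sample from $\mu$, and $\E$, $\Prob$ for expectation and probability.

\subsection{Lipschitz functions}
A function $f:\{0,1\}^n\to\mathbb{R}$ is \emph{$1$-Lipschitz} if changing one coordinate changes $f$ by at most $1$.
We also regard $f$ as the diagonal operator $e_x\mapsto f(x)e_x$.

\begin{lem}\label{lm:Band}
Let $\xi=W\vac$ be a Gaussian vector, let $f$ be $1$-Lipschitz, and put $F=W^*fW$.
Then $F$ commutes with $P$, and $\E e^{\lambda f}=\|e^{\lambda F/2}\vac\|^2$ for real $\lambda$.
If $A$ has degree at most $2l$ and $0<t\le1$, then
\[
\|t^{-F/2}A\,t^{F/2}\|\le 2^n\,t^{-l}\|A\|.
\]
\end{lem}

\begin{proof}
The first two assertions are immediate.
The $(x,y)$ entry of $WAW^*$ vanishes unless $x$ and $y$ are at distance at most $2l$.
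In that case the conjugation multiplies it by $t^{(f(y)-f(x))/2}\le t^{-l}$.
\end{proof}

\section{The Pemantle--Peres Problem for Free Fermions}\label{sec:Main}

\subsection{Examples}\label{sec:Examples}
If the frame in \eqref{eqn:Gaussian} lies in the span of the $a_i$, then Wick's rule gives
\[
\Prob(S\subset X)=\det(K_{ij})_{i,j\in S},\qquad K_{ij}=\tr(\rho\,a_j^*a_i).
\]
Every Hermitian $K$ with $0\le K\le1$ arises in this way.
These are the determinantal measures of \cite{Ly}.

Next consider the Gaussian vector proportional to $\vac+\epsilon(e_1\wedge e_2+e_1\wedge e_3+e_2\wedge e_3)$, where $0<\epsilon<1$.
Any two coordinates have covariance $\epsilon^2(1-\epsilon^2)/(1+3\epsilon^2)^2>0$.
Replacing some $X_i$ by $1-X_i$ does not change the product of the three covariances,
so no such replacement makes this measure negatively dependent.

Finally, for even $n$ and $0\le q\le1$, the \emph{pair state}
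\be\label{eqn:Pairs}
\bigwedge_{i=1}^{n/2}\big(\sqrt{1-q}\;\vac+\sqrt q\;e_{2i-1}\wedge e_{2i}\big)
\ee
is a Gaussian vector.
For $f(x)=\sum_i x_i$ it gives $\E e^{\lambda f}=(1-q+qe^{2\lambda})^{n/2}$.
Replacing each $X_{2i}$ by $1-X_{2i}$ turns its occupation measure into a determinantal measure.
For $q=1/2$ this is the example of \cite{PP}.

\subsection{The main theorem}
For $\lambda>0$ put
\[
H(\lambda)=\max_{0\le q\le1}\,(1-q+qe^{2\lambda})\,e^{-2q\lambda}
=\frac{\sinh\lambda}{\lambda}\,e^{\lambda\coth\lambda-1}.
\]
Hoeffding's lemma \cite{Ho} says that $\E e^{\lambda(Y-\E Y)}\le e^{\lambda^2c^2/8}$ if $Y$ takes values in an interval of length $c$.
It gives $H(\lambda)\le e^{\lambda^2/2}$.

\begin{thm}\label{thm:Main}
Let $\mu$ be the occupation measure of a Gaussian state on $n$ modes, and let $f$ be $1$-Lipschitz.
Then for all $\lambda>0$,
\begin{align}
\E e^{\lambda(f-\E f)}&\le H(\lambda)^{n/2}\le e^{n\lambda^2/4},\label{eqn:OneSided}\\
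\E e^{\lambda f}\;\E e^{-\lambda f}&\le(\cosh\lambda)^n.\label{eqn:TwoSided}
\end{align}
Consequently, for all $t>0$,
\be\label{eqn:Tail}
\Prob(f-\E f\ge t)\le e^{-t^2/n}.
\ee
\end{thm}

For every even $n$ and every $\lambda$, the first inequality in \eqref{eqn:OneSided} is an equality for a suitable pair state,
and \eqref{eqn:TwoSided} is an equality for the pair state with $q=1/2$.
By the central limit theorem for the latter state,
\eqref{eqn:Tail} cannot be replaced by $Ce^{-ct^2/n}$ with $c>1$, even for determinantal measures.

\begin{rem}
Let $A,B\subset\{0,1\}^n$ be at distance $L>0$.
Applying \eqref{eqn:TwoSided} to the distance from $A$, with $\lambda=L/n$, gives $\mu(A)\mu(B)\le e^{-L^2/2n}$.
\end{rem}

\subsection{Reduction to an inequality for $k+1$ copies}
For an integer $k\ge1$ put
\[
H_k(\lambda)=\max_{0\le q\le1}\,(1-q+qe^{2\lambda})\,(1-q+qe^{-2\lambda/k})^k .
\]

\begin{prop}\label{prop:Key}
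Under the hypotheses of Theorem \ref{thm:Main}, for all $k\ge1$ and $\lambda>0$,
\be\label{eqn:Key}
\E e^{\lambda f}\,\big(\E e^{-\lambda f/k}\big)^k\le H_k(\lambda)^{n/2}.
\ee
\end{prop}

This implies the theorem.
Indeed, $H_1(\lambda)=\cosh^2\lambda$, which gives \eqref{eqn:TwoSided}.
By Jensen's inequality $(\E e^{-\lambda f/k})^k\ge e^{-\lambda\E f}$.
Also $H_k(\lambda)\to H(\lambda)$, because the functions being maximized converge uniformly in $q$.
This gives \eqref{eqn:OneSided}, and Markov's inequality with $\lambda=2t/n$ gives \eqref{eqn:Tail}.
The next three sections prove Proposition \ref{prop:Key}.

\section{An Inequality for Exterior Products}\label{sec:Wedge}

For $0<\theta<1$ define a norm on $\cF$ by
\be\label{eqn:Norm}
\|\alpha\|_\theta^2=(1-\theta)^{n/2}\,\big\langle\alpha,\,(\theta(1-\theta))^{-N/2}\alpha\big\rangle .
\ee

\begin{prop}\label{prop:Wedge}
Let $\alpha,\beta\in\cF$ be even, and let $\theta,\theta'>0$ satisfy $\theta+\theta'<1$. Then
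\[
\|\alpha\wedge\beta\|_{\theta+\theta'}\le\|\alpha\|_\theta\,\|\beta\|_{\theta'}.
\]
\end{prop}

The extremal role of pairs for norms of exterior products goes back to Yang \cite{Ya}; see also \cite{IKKS}.
Our proof starts from the classical expansion of such a norm in reduced density matrices (cf.\ \cite{Sa}).
It also uses an action of $SL_2$ that is an instance of Howe duality \cite{Howe}.

\subsection{An action of $SL_2(\mathbb{R})$}
Give $\End\cF$ the inner product $\tr(A^*B)$, with norm $\|\cdot\|_2$.
Define
\[
\cD_i(A)=a_iAa_i^*,\qquad \cD=\sum_i\cD_i,\qquad \cT(A)=PA .
\]
Then $\cD_i^*(A)=a_i^*Aa_i$ and $\cD_i^2=0$.
For $i\ne j$, the operator $\cD_i$ commutes with $\cD_j$ and with $\cD_j^*$.
The CAR give
\[
[\cD,\cD^*](A)=nA-NA-AN .
\]
Hence $\cD$, $\cD^*$ and their commutator form an $\mathfrak{sl}_2$-triple.
It integrates to a representation $\pi$ of $SL_2(\mathbb{R})$ on $\End\cF$ with
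\be\label{eqn:Pi}
\pi\begin{pmatrix}1&s\\0&1\end{pmatrix}=e^{s\cD},\qquad
\pi\begin{pmatrix}t^{-1}&0\\0&t\end{pmatrix}A=t^{-n}\,t^NA\,t^N,\qquad
\pi(g)^*=\pi(g^T).
\ee
In particular, rotations act unitarily.
The unitary involution $\cT$ anticommutes with $\cD$ and $\cD^*$, so
\be\label{eqn:Twist}
\cT\,\pi\begin{pmatrix}a&b\\c&d\end{pmatrix}=\pi\begin{pmatrix}a&-b\\-c&d\end{pmatrix}\cT .
\ee

\subsection{Two lemmas}
For even $\alpha$, let $\rho_\alpha=\langle\alpha,\cdot\rangle\alpha$ and $R_\alpha(s)=e^{s\cD}\rho_\alpha$, where $s$ is real.
Put $\alpha_{IS}=\langle e_I\wedge e_S,\alpha\rangle$.
Since $e^{s\cD}=\prod_i(1+s\cD_i)$, the operator $R_\alpha(s)$ is Hermitian and has entries
\be\label{eqn:Entries}
\langle e_S,R_\alpha(s)e_T\rangle=\sum_I s^{|I|}\alpha_{IS}\overline{\alpha_{IT}} .
\ee
For $\eta\in\cF$ let $\eta'$ and $\eta''$ be its two copies in $\Lambda(V\oplus V)$.
A $2\times2$ matrix $g$ acts on $V\oplus V$, and we write $\Gamma(g)$ for the induced endomorphism of the algebra $\Lambda(V\oplus V)$.

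\begin{lem}\label{lm:Laplace}
For even $\alpha,\beta$ and real $s,b,c$,
\[
\Big\langle\alpha'\wedge\beta'',\;\Gamma\begin{pmatrix}s&b\\c&s\end{pmatrix}(\alpha'\wedge\beta'')\Big\rangle
=\tr\big[(-c)^NR_\alpha(s)\,b^NR_\beta(s)\big].
\]
In particular,
\be\label{eqn:WedgeNorm}
\|\alpha\wedge\beta\|^2=\big\langle R_\beta(1),\,\cT R_\alpha(1)\big\rangle .
\ee
\end{lem}

\begin{proof}
By the Laplace expansion, the images of $\alpha'$ and $\beta''$ are
\[
\sum_{I,S}s^{|I|}c^{|S|}\alpha_{IS}\,e_I'\wedge e_S''
\qquad\text{and}\qquad
\sum_{T,J}b^{|T|}s^{|J|}\beta_{TJ}\,e_T'\wedge e_J''.
\]
So the left-hand side equals
\[
\sum_{I,J,S,T}(-1)^{|S||T|}s^{|I|+|J|}c^{|S|}b^{|T|}\,
\alpha_{IS}\overline{\alpha_{IT}}\;\beta_{TJ}\overline{\beta_{SJ}} .
\]
In a nonzero term the sizes of all four sets have the same parity.
Hence $(-1)^{|S||T|}=(-1)^{|S|}$ and $\beta_{TJ}\overline{\beta_{SJ}}=\beta_{JT}\overline{\beta_{JS}}$.
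The first formula now follows from \eqref{eqn:Entries}.
For $s=b=c=1$ the matrix is $\sigma^*\sigma$, where $\sigma:V\oplus V\to V$ is addition.
The map induced by $\sigma$ sends $\alpha'\wedge\beta''$ to $\alpha\wedge\beta$, which gives \eqref{eqn:WedgeNorm}.
\end{proof}

\begin{lem}\label{lm:Hadamard}
If $\alpha$ is even and $g\in SL_2(\mathbb{R})$ has columns $g_1,g_2$, then
\[
\|\pi(g)\rho_\alpha\|_2\le\big\langle\alpha,\,|g_1|^{\,n-N}|g_2|^{N}\alpha\big\rangle .
\]
\end{lem}

\begin{proof}
Neither side changes when $g$ is multiplied on the left by a rotation.
So we may assume that
\[
g=\begin{pmatrix}t^{-1}&0\\0&t\end{pmatrix}\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad t>0.
\]
Then $|g_1|=t^{-1}$, and $w=|g_2|/|g_1|$ satisfies $w^2=s^2+t^4$.
By \eqref{eqn:Pi} and Lemma \ref{lm:Laplace},
\[
t^{2n}\|\pi(g)\rho_\alpha\|_2^2
=\tr\big[t^{2N}R_\alpha(s)\,t^{2N}R_\alpha(s)\big]
=\Big\langle\alpha'\wedge\alpha'',\,\Gamma\begin{pmatrix}s&t^2\\-t^2&s\end{pmatrix}(\alpha'\wedge\alpha'')\Big\rangle .
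\]
The last matrix is $w$ times a rotation, so it acts on $\Lambda^d(V\oplus V)$ as $w^d$ times a unitary.
The right-hand side is therefore at most $\langle\alpha,w^N\alpha\rangle^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Wedge}}
Let $h\in SL_2(\mathbb{R})$ have columns $h_1,h_2$, and write
\[
h=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
\tilde h=\begin{pmatrix}d&c\\b&a\end{pmatrix},\qquad
v=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
By \eqref{eqn:Pi} and \eqref{eqn:Twist} we have $\pi(\tilde h)^*\,\cT\,\pi(h)=\cT$.
Thus \eqref{eqn:WedgeNorm} and the Cauchy--Schwarz inequality give
\[
\|\alpha\wedge\beta\|^2
=\big\langle\pi(\tilde hv)\rho_\beta,\,\cT\pi(hv)\rho_\alpha\big\rangle
\le\|\pi(hv)\rho_\alpha\|_2\,\|\pi(\tilde hv)\rho_\beta\|_2 .
\]
The columns of $hv$ have lengths $|h_1|$ and $|h_1+h_2|$.
Those of $\tilde hv$ have lengths $|h_2|$ and $|h_1+h_2|$.
By Lemma \ref{lm:Hadamard},
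\be\label{eqn:Columns}
\|\alpha\wedge\beta\|^2\le
\big\langle\alpha,|h_1|^{n-N}|h_1+h_2|^N\alpha\big\rangle\,
\big\langle\beta,|h_2|^{n-N}|h_1+h_2|^N\beta\big\rangle .
\ee
Put $\theta_0=\theta+\theta'$ and $\kappa=(\theta\theta'(1-\theta_0))^{-1/2}$.
The matrix
\[
\kappa\begin{pmatrix}\theta(1-\theta)&-\theta\theta'\\-\theta\theta'&\theta'(1-\theta')\end{pmatrix}
\]
is positive definite with determinant $1$, so we may choose $h$ such that it equals $h^Th$. Then
\[
|h_1+h_2|^2=\kappa\,\theta_0(1-\theta_0),\qquad
|h_1|^2|h_2|^2=\frac{(1-\theta)(1-\theta')}{1-\theta_0}.
\]
Apply the algebra automorphism $(\theta_0(1-\theta_0))^{-N/4}$ to $\alpha$ and to $\beta$ in \eqref{eqn:Columns},
and multiply both sides by $(1-\theta_0)^{n/2}$.
The result is $\|\alpha\wedge\beta\|_{\theta_0}^2\le\|\alpha\|_\theta^2\|\beta\|_{\theta'}^2$.
\qed

\section{Proof of the Pure Case}\label{sec:Pure}

In this section we prove \eqref{eqn:Key} for a Gaussian vector on an even number $n=2m$ of modes.
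We construct a holomorphic family of $k$-linear maps over the unit disc.
Its norm at the centre gives the left-hand side of \eqref{eqn:Key},
and its norm on the circle is controlled by Proposition \ref{prop:Wedge}.
Conjugation by exponentials of a Lipschitz function is the device of Combes and Thomas \cite{CT},
and the use of an analytic family of operators follows Stein \cite{St}.

\subsection{Choice of the coefficients}
Fix $\lambda>0$ and $k\ge1$, and put $r=e^{-\lambda/k}$ and $s=r^k=e^{-\lambda}$.
Define $p,q$ by $p+q=1$ and
\[
q\sum_{l=1}^k(1-r^{2l})=p\sum_{l=1}^kr^{2(k-l)}(1-r^{2l}).
\]
Then $0<q\le p$.
Put $Z=p+qr^2$ and $Z_0=ps^2+q$.
Summing the geometric series turns the last equation into
\be\label{eqn:Balance}
\frac{k(1-r^2)}{Z}=\frac{1-s^2}{Z_0}.
\ee
Let $\omega=e^{2\pi i/k}$. For $|u|\le1$ and $1\le j\le k$ define
\[
\zeta_j(u)=\frac{r-\omega^ju}{1-r\omega^ju},\qquad
\zeta(u)=\prod_{j=1}^k\zeta_j(u)=\frac{s-u^k}{1-su^k}.
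\]
These functions have modulus $1$ on the unit circle.
The only zero of $\zeta_j$ is the simple zero $u_j=r\omega^{-j}$.
Now define
\begin{gather*}
\tau_0=\frac{(1-s\zeta)(ps+q\zeta)}{Z_0},\qquad
\tau_j=\frac{\zeta}{\zeta_j}\cdot\frac{(r-\zeta_j)(p+qr\zeta_j)}{Z}\quad(1\le j\le k),\\
G=\frac{1-s\zeta}{\sqrt{Z_0Z^k}}\,\prod_{j=1}^k(p+qr\zeta_j).
\end{gather*}
All of these are holomorphic near the closed disc.
Since $qr<p$, the function $G$ has no zeros in the closed disc.

\begin{lem}\label{lm:Zeros}
At $u=u_j$ we have $\tau_j=\tau_0=ps/Z_0$, and $\tau_i=0$ for $i\ne0,j$.
\end{lem}

\begin{proof}
Only the value of $\tau_j$ needs to be checked. By \eqref{eqn:Balance},
\[
\frac{\zeta}{\zeta_j}(u_j)=kr^{k-1}\,\frac{1-r^2}{1-s^2}=\frac{sZ}{rZ_0}.
\]
The other factor of $\tau_j$ equals $rp/Z$ at $u_j$.
\end{proof}

\begin{lem}\label{lm:Circle}
For $|u|=1$ put $\theta_0=pq|1-s\zeta|^2/Z_0$ and $\theta_j=pq|r-\zeta_j|^2/Z$, $1\le j\le k$. Then
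\begin{gather*}
pq\,|\tau_j|^2=\theta_j(1-\theta_j)\quad(0\le j\le k),\\
pq\,|G|^2=\theta_0\prod_{j=1}^k(1-\theta_j),\qquad
\theta_0=\sum_{j=1}^k\theta_j .
\end{gather*}
All the $\theta_j$ are positive, and $\theta_0<1$ except at finitely many points.
\end{lem}

\begin{proof}
Expanding the squares and using $p+q=1$, we get
\[
1-\theta_0=|ps+q\zeta|^2/Z_0,\qquad 1-\theta_j=|p+qr\zeta_j|^2/Z\quad(1\le j\le k).
\]
This proves everything except the formula for the sum. On the circle,
\[
|r-\zeta_j|=\frac{1-r^2}{|1-r\omega^ju|},\qquad |1-s\zeta|=\frac{1-s^2}{|1-su^k|}.
\]
The Fourier series $\sum_l r^{|l|}u^l$ of the Poisson kernel shows that
\[
\sum_{j=1}^k\frac{1-r^2}{|1-r\omega^ju|^2}=k\,\frac{1-s^2}{|1-su^k|^2}.
\]
Together with \eqref{eqn:Balance}, these identities give $\sum_{j\ge1}\theta_j=\theta_0$.
\end{proof}

\subsection{A family of multilinear maps}
For even vectors $\alpha_1,\dots,\alpha_k$ define
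\[
T_u(\alpha_1,\dots,\alpha_k)=\tau_0^{\,m-N/2}\Big(\tau_1^{N/2}\alpha_1\wedge\dots\wedge\tau_k^{N/2}\alpha_k\Big).
\]
On even vectors $N/2$ takes the values $0,1,\dots,m$.
So this expression is a homogeneous polynomial of degree $m$ in $\tau_0,\dots,\tau_k$, and it is holomorphic in $u$.
Let $F$ be as in Lemma \ref{lm:Band}. For $u\ne u_1,\dots,u_k$ in the closed disc put
\[
M(u)=\sup\Big\|\,|\zeta|^{-F/2}\,T_u\big(|\zeta_1|^{F/2}\alpha_1,\dots,|\zeta_k|^{F/2}\alpha_k\big)\Big\|,
\]
where the supremum is over even unit vectors $\alpha_1,\dots,\alpha_k$.
The function $M$ is continuous.

\begin{lem}\label{lm:Boundary}
On the unit circle, $M\le|G|^m$.
\end{lem}

\begin{proof}
By continuity we may assume $\theta_0<1$.
Let the $\alpha_j$ be even unit vectors, and put $\beta_j=(\sqrt{pq}\,\tau_j)^{N/2}\alpha_j$.
By Lemma \ref{lm:Circle} and \eqref{eqn:Norm} we have $\|\beta_j\|_{\theta_j}^2=(1-\theta_j)^m$.
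By the same formulas and the homogeneity of $T_u$,
\[
(pq)^m\,\|T_u(\alpha_1,\dots,\alpha_k)\|^2=\theta_0^m\,\|\beta_1\wedge\dots\wedge\beta_k\|_{\theta_0}^2 .
\]
Since $\theta_0=\theta_1+\dots+\theta_k$, repeated use of Proposition \ref{prop:Wedge} bounds the right-hand side by
$\theta_0^m\prod_{j\ge1}(1-\theta_j)^m=(pq)^m|G|^{2m}$.
\end{proof}

\begin{lem}\label{lm:Subharmonic}
The function $\log M$ is subharmonic and bounded above on the open disc with $u_1,\dots,u_k$ removed.
\end{lem}

\begin{proof}
Locally choose branches of $\log\zeta_j$, and let $\log\zeta$ be their sum.
Then $\zeta_j^{F/2}$ is $|\zeta_j|^{F/2}$ times a unitary function of $F$, which preserves the even subspace.
The same holds for $\zeta^{-F/2}$.
So $M$ is unchanged if the absolute values around $\zeta$ and the $\zeta_j$ are dropped.
It is then a continuous supremum of norms of holomorphic vector functions, so $\log M$ is subharmonic.

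It remains to bound $M$ near $u_j$.
The operators $|\zeta_i|^{\pm F/2}$ with $i\ne j$ are bounded there.
Fix even vectors $\gamma_i$, $i\ne j$, in a bounded set.
Since even vectors commute, $T_u$ with these arguments acts on its $j$-th argument by
\[
\gamma\longmapsto\tau_0^m\Big(\bigwedge_{i\ne j}(\tau_i/\tau_0)^{N/2}\gamma_i\Big)\wedge y^N\gamma,
\qquad y=\sqrt{\tau_j/\tau_0}.
\]
By Lemma \ref{lm:Zeros} we have $\tau_i/\tau_0=O(|\zeta_j|)$, and we may take $y=1+O(|\zeta_j|)$.
The component of the large bracket in $\Lambda^{2l}V$ is therefore $O(|\zeta_j|^l)$,
and exterior multiplication by it has degree at most $2l$.
Similarly, in the expansion of
\[
y^N=\prod_{i=1}^n\big(1+(y-1)a_i^*a_i\big),
\]
a term containing $l$ factors $y-1$ is $O(|\zeta_j|^l)$ and has degree at most $2l$.
Our operator is thus a finite sum $\sum_lA_l$, where $A_l$ has degree at most $2l$ and $\|A_l\|=O(|\zeta_j|^l)$ uniformly in the $\gamma_i$.
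By Lemma \ref{lm:Band}, each $|\zeta_j|^{-F/2}A_l|\zeta_j|^{F/2}$ stays bounded as $u\to u_j$.
\end{proof}

\subsection{The value at the centre}
An isolated singularity of a subharmonic function that is bounded above is removable.
Since $\log|G|$ is harmonic, Lemmas \ref{lm:Boundary} and \ref{lm:Subharmonic} and the maximum principle give
\[
M(0)\le|G(0)|^m .
\]
At $u=0$ we have $\zeta_j=r$ and $\zeta=s$. Hence $\tau_1=\dots=\tau_k=0$, and
\[
\tau_0(0)=\frac{s(1-s^2)}{Z_0},\qquad G(0)=(1-s^2)\sqrt{Z^k/Z_0}.
\]
It follows that $T_0(\alpha_1,\dots,\alpha_k)=\tau_0(0)^m\prod_j\langle\vac,\alpha_j\rangle\,\vac$, and so
\[
M(0)=\tau_0(0)^m\,\|e^{\lambda F/2}\vac\|\;\|e^{-\lambda F/(2k)}\vac\|^k .
\]
By Lemma \ref{lm:Band},
\[
\E e^{\lambda f}\big(\E e^{-\lambda f/k}\big)^k
\le\Big(\frac{G(0)}{\tau_0(0)}\Big)^{2m}
=\Big[(p+qe^{2\lambda})(p+qe^{-2\lambda/k})^k\Big]^m
\le H_k(\lambda)^m .
\]
This proves \eqref{eqn:Key} for Gaussian vectors on an even number of modes.

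\section{Proof of the Mixed Case}\label{sec:Mixed}

Now let $\rho$ be any Gaussian state on any number $n$ of modes.
We use its canonical purification, which goes back to Araki and Wyss \cite{AW}.

\begin{lem}\label{lm:Double}
The measure $\hat\mu(x,y)=|\langle e_x,\sqrt\rho\,e_y\rangle|^2$ is the occupation measure of a Gaussian vector on $2n$ modes.
If $(X,Y)$ has law $\hat\mu$, then $X$ and $Y$ both have law $\mu$, and for every real function $g$,
\be\label{eqn:Positive}
\E\,g(X)g(Y)\ge\big(\E g(X)\big)^2 .
\ee
\end{lem}

\begin{proof}
For a linear operator $c$ define operators on $\End\cF$ by $c^LA=cA$ and $c^RA=PAPc$.
A direct computation gives $(c^L)^*=(c^*)^L$, $(c^R)^*=-(c^*)^R$, and
\[
\{c^L,d^L\}=\{c,d\},\qquad\{c^R,d^R\}=-\{c,d\},\qquad\{c^L,d^R\}=0 .
\]
So the $2n$ operators $a_i^L$ and $(a_i^*)^R$ satisfy the CAR on a space of dimension $2^{2n}$.
They identify it with the Fock space on $2n$ modes.
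Their number operators are left and right multiplication by $a_i^*a_i$.
The occupation basis therefore consists of the matrix units, up to phases,
and the unit vector $\sqrt\rho$ has occupation measure $\hat\mu$.

By \eqref{eqn:Gaussian} we have $P\sqrt\rho\,P=\sqrt\rho$ and $\sqrt{p_j}\,b_j\sqrt\rho=\sqrt{q_j}\,\sqrt\rho\,b_j$.
Put $B_j=b_j^L$ and $C_j=(b_j^*)^R$.
The last relation and its adjoint say that $\sqrt\rho$ is annihilated by
\[
\sqrt{p_j}\,B_j+\sqrt{q_j}\,C_j^*,\qquad\sqrt{q_j}\,B_j^*-\sqrt{p_j}\,C_j\qquad(1\le j\le n).
\]
These operators form a frame, so $\sqrt\rho$ is a Gaussian vector.

Both marginals of $\hat\mu$ are given by the diagonal of $\rho$.
Finally, for real $g$,
\[
\E\,g(X)g(Y)=\tr(g\sqrt\rho\,g\sqrt\rho)=\|\rho^{1/4}g\rho^{1/4}\|_2^2\ge0 .
\]
Applying this to $g-\E g$ gives \eqref{eqn:Positive}.
\end{proof}

The function $\hat f(x,y)=f(x)+f(y)$ is $1$-Lipschitz on $\{0,1\}^{2n}$.
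By \eqref{eqn:Positive} and the result of \S \ref{sec:Pure},
\[
\Big[\E e^{\lambda f}\big(\E e^{-\lambda f/k}\big)^k\Big]^2
\le\E e^{\lambda\hat f}\big(\E e^{-\lambda\hat f/k}\big)^k
\le H_k(\lambda)^n .
\]
This proves Proposition \ref{prop:Key}, and with it Theorem \ref{thm:Main}.

\section{Towards the Sharp Weighted Inequality}\label{sec:Weighted}

Suppose now that changing the $i$-th coordinate changes $f$ by at most $c_i$.
We do not know whether \eqref{eqn:Tail} holds with $\sum_ic_i^2$ in place of $n$.
We prove it up to a factor $2$ in the exponent, together with a bound in terms of the variances of the coordinates.

\subsection{A covering property}
The next lemma is the stochastic covering property of \cite{PP} with the monotonicity left out.
The passage from a unitary matrix to a coupling is due to Aaronson \cite{Aa}; compare the proof of stochastic domination in \cite{Ly}.

\begin{lem}\label{lm:Cover}
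Let $\mu$ be the occupation measure of a Gaussian vector, and fix a coordinate $i$.
Given a value of $X_i$ of positive probability, the law of the other coordinates is again the occupation measure of a Gaussian vector.
If both values have positive probability, the two conditional laws can be coupled so as to differ in exactly one coordinate.
\end{lem}

\begin{proof}
The linear operators that annihilate a given nonzero vector anticommute with each other, so they form a space of dimension at most $n$.
The dimension is $n$ exactly when the vector is a multiple of a Gaussian vector.
Indeed, a basis of that space which is orthonormal for $\{b,c^*\}$ is then a frame.

Take $i=1$, and write the Gaussian vector as $\eta_0+e_1\wedge\eta_1$, where $\eta_0,\eta_1$ do not involve $e_1$.
Write an element of its annihilator $L$ as $\ell+\alpha a_1+\beta a_1^*$, where $\ell$ involves only the other modes. Then
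\[
\ell\eta_0=-\alpha\eta_1,\qquad \ell\eta_1=\beta\eta_0 .
\]
If $\eta_1=0$, then $\beta=0$ on $L$, so the operators $\ell$ span a space of dimension at least $n-1$ that annihilates $\eta_0$.
The case $\eta_0=0$ is symmetric.

Suppose that both vectors are nonzero. Then an element of $L$ is determined by $\ell$.
The subspaces $\{\alpha=0\}$ and $\{\beta=0\}$ of $L$ show that $\eta_0$ and $\eta_1$ are multiples of Gaussian vectors.
By the dimension bound $\alpha$ does not vanish on all of $L$, so $\eta_1=\ell\eta_0$ for some linear $\ell$.
Expand $\ell$ in a frame $d_j$ that annihilates $\eta_0$ and in the adjoints $d_j^*$.
We find that $\eta_1$ is proportional to $d^*\eta_0$, where $d=\sum_jz_jd_j$ and $\sum_j|z_j|^2=1$.
So the linear unitary $U=d+d^*$ sends $\phi=\eta_0/\|\eta_0\|$ to $\psi=\eta_1/\|\eta_1\|$, up to a phase.

For a set $A$ of configurations let $A^+$ be the set of their neighbours.
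Then $1_AU=1_AU1_{A^+}$, whence $\|1_A\psi\|\le\|1_{A^+}\phi\|$.
This is the condition in the weighted form of Hall's marriage theorem, which supplies the coupling.
\end{proof}

\subsection{Weighted tail bounds}

\begin{prop}
Let $\mu$ be the occupation measure of a Gaussian state, and let $f$ be nonconstant with differences bounded by $c_1,\dots,c_n$ as above.
Put $c=\max_ic_i$ and $\sigma^2=\sum_ic_i^2\operatorname{Var}(X_i)$. Then for $t>0$,
\[
\Prob(f-\E f\ge t)\le\min\Big\{\exp\Big(-\frac{t^2}{2\sum_ic_i^2}\Big),\ \exp\Big(-\frac{t^2}{8\sigma^2+6ct}\Big)\Big\}.
\]
\end{prop}

\begin{proof}
We may assume $1=c_1\ge\dots\ge c_n$.
As in \cite{PP} we use a martingale.
Let $\E_j$ denote conditional expectation given $X_1,\dots,X_j$, and put $\pi_j=\E_{j-1}X_j$.
Lemma \ref{lm:Cover}, applied repeatedly to the measure $\hat\mu$ of Lemma \ref{lm:Double}, shows that
\[
\E_jf-\E_{j-1}f=\Delta_j(X_j-\pi_j),\qquad|\Delta_j|\le2c_j,
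\]
where $\Delta_j$ depends only on $X_1,\dots,X_{j-1}$.
Hoeffding's lemma then gives $\log\E e^{\lambda(f-\E f)}\le\lambda^2\sum_ic_i^2/2$, and the first bound follows.

For the second bound put $S_j=\E_j\sum_{i>j}c_i^2(X_i-\E X_i)^2$, so that $S_0=\sigma^2$ and $S_n=0$.
The same coupling, with $\E_{j-1}(X_j-\E X_j)^2\ge\pi_j(1-\pi_j)$, gives
\[
S_j-S_{j-1}\le\Delta_j'(X_j-\pi_j)-c_j^2\pi_j(1-\pi_j),\qquad|\Delta'_j|\le c_j^2\le c_j,
\]
where $\Delta_j'$ again depends only on $X_1,\dots,X_{j-1}$.
Let $0<h\le\log2$, and put $\nu=e^h-1-h$ and $\lambda=(h-\nu)/2>0$.
Then $z=\lambda\Delta_j+\nu\Delta_j'$ satisfies $|z|\le hc_j$. Therefore
\[
\log\E_{j-1}e^{z(X_j-\pi_j)}\le\pi_j(1-\pi_j)\big(e^{|z|}-1-|z|\big)\le\nu\,c_j^2\,\pi_j(1-\pi_j).
\]
So $\exp(\lambda\E_jf+\nu S_j)$ is a supermartingale, and Markov's inequality gives
\[
\log\Prob(f-\E f\ge t)\le-\lambda t+\nu\sigma^2=-ht/2+\nu(\sigma^2+t/2).
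\]
Choose $h=\log(1+y)$ with $y=t/(2\sigma^2+t)\le1$.
The right-hand side becomes $-(\sigma^2+t/2)[(1+y)\log(1+y)-y]$.
The bracket is at least $y^2/(2+2y/3)$, so this is at most $-t^2/(8\sigma^2+16t/3)$.
\end{proof}

\begin{rem}
The suggestion in \cite{PP} was made for all negatively associated measures.
Theorem \ref{thm:Main} confirms it for determinantal measures and extends it to all Gaussian states.
It makes no claim about negatively associated measures outside this class.
\end{rem}

\end{document}
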